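\documentclass{amsart}

\usepackage{amssymb}
\usepackage[english]{babel}

\newtheorem{thm}{Theorem}
\newtheorem*{thmA*}{Theorem A}
\newtheorem*{thmB*}{Theorem B}
\newtheorem*{thmC*}{Theorem C}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inter}{int}

\title[The Hartogs phenomenon in toric varieties]{A short proof of the Hartogs extension theorem for toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of a theorem of Feklistov and Shchuplev: a normal toric variety admits the Hartogs phenomenon if the complement of its fan has a concave component, and this condition is necessary when the complement is connected. A function is first extended inside the dense torus and the extension is then shown to be locally bounded, so no compactification, resolution of singularities or cohomology with supports is needed.
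\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Hartogs, a compact set that does not disconnect a domain in $\mathbb{C}^{p}$, $p>1$, is a removable singularity for holomorphic functions. The same property makes sense in any complex space.

\begin{defn}
A connected complex space $X$ \emph{admits the Hartogs phenomenon} if the restriction map $$\mathcal{O}(D)\to\mathcal{O}(D\setminus K)$$ is bijective whenever $D\subset X$ is a domain, $K\subset D$ is compact, and $D\setminus K$ is connected.
\end{defn}

It is known to hold for Stein manifolds \cite{Serre} and for $(p-1)$-complete normal spaces \cite{ColtRupp,Merker} of dimension $p>1$.

For the toric variety $X_{\Sigma}$ of a fan $\Sigma$ in $\mathbb{R}^{p}$ one looks for a condition on the support $|\Sigma|$. M.~A.~Marciniak \cite{Marci,Marci2} treated the case $D=X_{\Sigma}$ for smooth toric surfaces and line bundles with $|\Sigma|$ strictly convex. She conjectured that, for smooth $X_\Sigma$ of any dimension, one concave component of $\mathbb{R}^{p}\setminus|\Sigma|$ suffices. S.~Feklistov and A.~Shchuplev \cite{FS} proved this for all normal toric varieties and all domains $D$, with concavity understood as follows.

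\begin{defn}
A connected component $C$ of $\mathbb{R}^{p}\setminus|\Sigma|$ is \emph{concave} if $\conv(\overline{C})=\mathbb{R}^{p}$.
\end{defn}

Their proof embeds $X_{\Sigma}$ in a compact toric variety $X'$ by Sumihiro's theorem. The vanishing of $H^{1}(X',\mathcal{O})$ and the exact sequences for cohomology with supports reduce the problem to functions near a component of $X'\setminus X_{\Sigma}$, and these functions are described by means of an equivariant resolution of singularities. Feklistov later generalized the result to almost homogeneous varieties \cite{Fek1,Fek2}. In \cite{Fek1} the resolution is replaced by Harish-Chandra's series expansion, while the compactification and the cohomological reduction remain.

We work in the opposite direction and pass from $X_{\Sigma}$ to its dense torus $T=(\mathbb{C}^{*})^{p}$. The set $K\cap T$ need not be compact, but it is still removable.

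\begin{thmA*}
Suppose that $\mathbb{R}^{p}\setminus|\Sigma|$ has a concave component. Let $A$ be a closed subset of $T$ that is relatively compact in $X_{\Sigma}$, with $T\setminus A$ connected. If $V\subset T$ is an open set containing $A$, then every $f\in\mathcal{O}(V\setminus A)$ extends holomorphically to $V$.
\end{thmA*}

It remains to control the extension near $X_{\Sigma}\setminus T$. This needs no new tool: applying Theorem A to a level set gives

\begin{thmB*}
Suppose that $\mathbb{R}^{p}\setminus|\Sigma|$ has a concave component. Let $G\subset X_{\Sigma}$ be open, $Q\subset G$ be compact, and $F\in\mathcal{O}(G\cap T)$. Then every value of $F$ is attained on $(G\setminus Q)\cap T$.
\end{thmB*}

So the extension is locally bounded, and Riemann's theorem carries it across $X_{\Sigma}\setminus T$, singular points included. This yields the first part of the main theorem of \cite{FS}. The second part is proved by exhibiting a monomial that does not extend.

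\begin{thmC*}[Feklistov--Shchuplev]
Let $X_{\Sigma}$ be a non-compact normal toric variety, and let $C_{1},\dots,C_{n}$ be the connected components of $\mathbb{R}^{p}\setminus|\Sigma|$.
\begin{itemize}
\item If some $C_{j}$ is concave, then $X_{\Sigma}$ admits the Hartogs phenomenon.
\item If $n=1$ and $X_{\Sigma}$ admits the Hartogs phenomenon, then $C_{1}$ is concave.
\end{itemize}
\end{thmC*}

Apart from basic toric geometry, we use three textbook results: Riemann's extension theorem, the solvability of the first Cousin problem in $(\mathbb{C}^{*})^{p}$, and the Laurent expansion in a Reinhardt domain. The intermediate results of \cite{FS} on $H^{1}_{c}(X_{\Sigma},\mathcal{O})$ are neither used nor reproved.

The individual devices have precedents. The Cousin splitting in Theorem A is the method of Serre \cite{Serre} and Ehrenpreis \cite{Ehr}. Boggess, Dwilewicz and Porten \cite[Theorem 1.3, Proposition 3.1]{BDP} use this method for unbounded domains with smooth boundary in Stein manifolds, assuming that functions on the exterior extend to the whole manifold. The convergence of a Laurent series on the logarithmically convex hull is classical, and so is the use of $1/(F-c)$ to show that an extension takes no new values. Lemma \ref{omega} adapts the usual computation of limits of one-parameter subgroups \cite[Proposition 1.6]{Oda}. Functions with poles only on compact invariant divisors appear as the obstruction to extension in \cite[Section 4]{Fek1}. Our contribution is the reduction of Theorem C to two applications of one statement about the torus.

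\section{Toric varieties}

We fix notation, state the standard facts we need from \cite{Cox,Oda}, and prove one lemma on compact sets.

\subsection{Fans and monomials}

Let $\Sigma$ be a finite fan of strictly convex rational polyhedral cones in $\mathbb{R}^{p}$, with lattice $\mathbb{Z}^{p}$. Its support $|\Sigma|$ is the union of its cones. We write $\Sigma(1)$ for the set of its rays and $u_{\rho}$ for the primitive integer vector on a ray $\rho$. For $\sigma\in\Sigma$ put $S_{\sigma}=\{m\in\mathbb{Z}^{p}\mid\langle m,v\rangle\geq0\text{ for all }v\in\sigma\}$. By duality of rational cones,
\begin{equation}\label{dual}
\sigma=\{v\in\mathbb{R}^{p}\mid\langle m,v\rangle\geq0\text{ for all }m\in S_{\sigma}\}.
\end{equation}
For $t\in T$ and $m\in\mathbb{Z}^{p}$ put $t^{m}=t_{1}^{m_{1}}\cdots t_{p}^{m_{p}}$ and $L(t)=(-\log|t_{1}|,\dots,-\log|t_{p}|)$, so that
$$|t^{m}|=e^{-\langle m,L(t)\rangle}.$$

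\begin{prop}[{\cite[Proposition 1.2, Theorems 1.4 and 1.11]{Oda}}]\label{charts}
The variety $X_{\Sigma}$ is a connected normal Hausdorff complex space, and $X_{\Sigma}\setminus T$ is a nowhere dense closed analytic subset. It is covered by open sets $U_{\sigma}\supset T$, $\sigma\in\Sigma$, and $t^{m}$ extends holomorphically to $U_{\sigma}$ for $m\in S_{\sigma}$. It is compact if and only if $|\Sigma|=\mathbb{R}^{p}$.
\end{prop}

The next statement is needed only for the second part of Theorem C.

\begin{prop}[{\cite[Propositions 3.2.7 and 4.1.2]{Cox}}]\label{divisors}
Each $\rho\in\Sigma(1)$ determines a prime divisor $V(\rho)\subset X_{\Sigma}\setminus T$. It is the toric variety whose fan consists of the images in $\mathbb{R}^{p}/\mathbb{R}u_{\rho}$ of the cones of $\Sigma$ containing $\rho$. The divisor of the rational function $t^{m}$ is $\sum_{\rho}\langle m,u_{\rho}\rangle V(\rho)$.
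\end{prop}

\subsection{Compact sets in toric varieties}

Concavity enters the proof of the extension theorem only through the following lemma.

\begin{lem}\label{omega}
Suppose that $\mathbb{R}^{p}\setminus|\Sigma|$ has a concave component $C$, and let $A\subset T$ be relatively compact in $X_{\Sigma}$. Then there is a domain $\Omega\subset\mathbb{R}^{p}\setminus L(A)$ with $\conv(\Omega)=\mathbb{R}^{p}$.
\end{lem}

\begin{proof}
The convex set $\conv(C)$ is dense in $\mathbb{R}^{p}$, hence equals $\mathbb{R}^{p}$. So there are finitely many points of $C$ whose convex hull is a neighborhood of the origin. Since $C$ is open and connected, they lie on a compact path $B\subset C$. For $k=1,2,\dots$ the set
$$\Omega_{k}=\{rb+w\mid r\geq k,\ b\in B,\ \|w\|<1\}$$
is open and connected. Its convex hull contains $r\conv(B)$ for all $r\geq k$, so it is $\mathbb{R}^{p}$. We show that some $\Omega_{k}$ misses $L(A)$.

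Otherwise there are $t_{k}\in A$ with $L(t_{k})=r_{k}b_{k}+w_{k}$, where $r_{k}\geq k$, $b_{k}\in B$ and $\|w_{k}\|<1$. Along a subsequence, $b_{k}\to b\in B$ and $t_{k}$ converges to a point of some $U_{\sigma}$. For $m\in S_{\sigma}$ the numbers $t_{k}^{m}$ are then bounded, that is, $\langle m,L(t_{k})\rangle$ is bounded from below. Dividing by $r_{k}$ and passing to the limit, we get $\langle m,b\rangle\geq0$. By \eqref{dual}, $b\in\sigma$, which contradicts $b\in C$.
\end{proof}

\section{Holomorphic extension in the torus}

We recall the three analytic results named in the introduction and then prove Theorem A.

\subsection{Classical theorems}

\begin{thm}[{Riemann; \cite[Chapter 7, \S4]{Grauert}}]\label{riemann}
Let $Z$ be a nowhere dense closed analytic subset of a normal complex space $Y$. Every bounded holomorphic function on $Y\setminus Z$ extends holomorphically to $Y$. In particular, if $Y$ is connected, then so is $Y\setminus Z$.
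\end{thm}

\begin{thm}[{The first Cousin problem; \cite[Theorem 5.5.1]{Hor}}]\label{cousin}
If the Stein manifold $T$ is the union of open sets $V$ and $W$, then every $f\in\mathcal{O}(V\cap W)$ has the form $g-h$ with $g\in\mathcal{O}(V)$ and $h\in\mathcal{O}(W)$.
\end{thm}

\begin{thm}[{Laurent expansion; \cite[Chapter II, \S1]{Range}}]\label{laurent}
If $\Omega\subset\mathbb{R}^{p}$ is a domain, then every holomorphic function on the Reinhardt domain $L^{-1}(\Omega)$ is the sum of an absolutely convergent series $\sum_{m\in\mathbb{Z}^{p}}a_{m}t^{m}$.
\end{thm}

\subsection{Removable sets in the torus}

\begin{thmA*}
Suppose that $\mathbb{R}^{p}\setminus|\Sigma|$ has a concave component. Let $A$ be a closed subset of $T$ that is relatively compact in $X_{\Sigma}$, with $T\setminus A$ connected. If $V\subset T$ is an open set containing $A$, then every $f\in\mathcal{O}(V\setminus A)$ extends holomorphically to $V$.
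\end{thmA*}

\begin{proof}
By Theorem \ref{cousin}, $f=g-h$ with $g\in\mathcal{O}(V)$ and $h\in\mathcal{O}(T\setminus A)$. Take $\Omega$ from Lemma \ref{omega}. By Theorem \ref{laurent}, $h=\sum a_{m}t^{m}$ on $L^{-1}(\Omega)\subset T\setminus A$.

Since $\conv(\Omega)=\mathbb{R}^{p}$, any cube in $\mathbb{R}^{p}$ lies in the convex hull of finitely many points $y_{1},\dots,y_{s}\in\Omega$. When $L(t)$ is in this cube,
$$|a_{m}t^{m}|\leq\sum_{i=1}^{s}|a_{m}|e^{-\langle m,y_{i}\rangle},$$
and the right-hand side is summable over $m$. Thus the series converges locally uniformly on $T$ to a function $H\in\mathcal{O}(T)$. As $T\setminus A$ is connected, $H=h$ on all of $T\setminus A$. Hence $g-H\in\mathcal{O}(V)$ extends $f$.
\end{proof}

\section{The Hartogs phenomenon}

\subsection{Values of holomorphic functions}

We now apply Theorem A to a level set.

\begin{thmB*}
Suppose that $\mathbb{R}^{p}\setminus|\Sigma|$ has a concave component. Let $G\subset X_{\Sigma}$ be open, $Q\subset G$ be compact, and $F\in\mathcal{O}(G\cap T)$. Then every value of $F$ is attained on $(G\setminus Q)\cap T$.
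\end{thmB*}

\begin{proof}
Let $c\in\mathbb{C}$ be such that $A=F^{-1}(c)$ lies in $Q$. We must show that $A$ is empty. The set $A$ is closed in $Q\cap T$, so it is a closed analytic subset of $T$. It is relatively compact in $X_{\Sigma}$, so $A\neq T$ by Lemma \ref{omega}. Therefore $A$ is nowhere dense in $T$, and $T\setminus A$ is connected.

By Theorem A with $V=G\cap T$, the function $1/(F-c)$ extends to some $g\in\mathcal{O}(V)$. The identity $(F-c)g=1$ holds on $V\setminus A$, hence on $V$ by continuity. So $A$ is empty.
\end{proof}

\subsection{The main theorem}

\begin{thmC*}
Let $X_{\Sigma}$ be a non-compact normal toric variety, and let $C_{1},\dots,C_{n}$ be the connected components of $\mathbb{R}^{p}\setminus|\Sigma|$.
\begin{itemize}
\item If some $C_{j}$ is concave, then $X_{\Sigma}$ admits the Hartogs phenomenon.
\item If $n=1$ and $X_{\Sigma}$ admits the Hartogs phenomenon, then $C_{1}$ is concave.
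\end{itemize}
\end{thmC*}

\begin{proof}
Suppose that some $C_{j}$ is concave. Let $D$ be a domain and $K\subset D$ a compact set with $D\setminus K$ connected. Since $X_{\Sigma}$ is connected and non-compact, $D\neq K$. By Proposition \ref{charts} and Theorem \ref{riemann}, the sets $D\cap T$ and $(D\setminus K)\cap T$ are non-empty and connected. As $D\cap T$ is dense in $D$, the identity theorem shows that $\mathcal{O}(D)\to\mathcal{O}(D\setminus K)$ is injective.

The set $T\setminus K$ is connected as well. Indeed, a locally constant function on it is constant on $(D\setminus K)\cap T$. Giving it the same value on $D\cap T$ produces a locally constant function on $T$, which must be constant.

Now let $f\in\mathcal{O}(D\setminus K)$. Theorem A with $A=K\cap T$ and $V=D\cap T$ gives $F\in\mathcal{O}(D\cap T)$ equal to $f$ on $(D\setminus K)\cap T$. Choose a compact set $Q$ and an open set $G$ with
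$$K\subset\inter(Q)\subset Q\subset G\Subset D.$$
The function $f$ is bounded on the compact set $\overline{G}\setminus\inter(Q)\subset D\setminus K$. By Theorem B, $F$ is bounded on $G\cap T$, so by Theorem \ref{riemann} it extends holomorphically to $G$. Since $T$ is dense, this extension agrees with $f$ on $G\setminus K$. Together they define a holomorphic extension of $f$ to $D$, which proves the first statement.

Suppose next that $n=1$ and $C_{1}$ is not concave. Then the convex cone $\conv(\overline{C_{1}})$ lies in a half-space $\{v\mid\langle\ell,v\rangle\geq0\}$ with $\ell\in\mathbb{R}^{p}\setminus\{0\}$. Consequently
$$P:=\{v\mid\langle\ell,v\rangle<0\}\subset|\Sigma|.$$
Each cone of $\Sigma$ is generated by its rays, so $P$ contains at least one $u_{\rho}$. Choose $m\in\mathbb{Z}^{p}$ such that $\langle m,u_{\rho}\rangle$ and $\langle\ell,u_{\rho}\rangle$ have the same sign ($+$, $-$ or $0$) for every $\rho\in\Sigma(1)$. This is possible because these conditions define a non-empty relatively open cone in a rational subspace. By Proposition \ref{divisors}, the polar set of $t^{m}$ is
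$$K=\bigcup_{u_{\rho}\in P}V(\rho)\neq\varnothing.$$
As $X_{\Sigma}$ is normal, $t^{m}$ is holomorphic on $X_{\Sigma}\setminus K$. It has no holomorphic extension to $X_{\Sigma}$ because of its poles. The set $X_{\Sigma}\setminus K$ is connected, since it contains $T$ as a dense subset.

Finally, $K$ is compact. If $u_{\rho}\in P$, then $u_{\rho}$ is an interior point of $|\Sigma|$. The cones of $\Sigma$ are closed and finite in number, so those containing $u_{\rho}$ cover a neighborhood of $u_{\rho}$. Their images in $\mathbb{R}^{p}/\mathbb{R}u_{\rho}$ cover a neighborhood of the origin, hence the whole space. So $V(\rho)$ is compact by Propositions \ref{charts} and \ref{divisors}. Thus the Hartogs phenomenon fails for $D=X_{\Sigma}$ and this $K$.
\end{proof}

\end{document}
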